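\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\de}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}

\title[The error term in Atkinson's formula]{The true size of the error term in Atkinson's formula for the mean square of $\zeta(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11L07; 11Y35}
\keywords{Riemann zeta-function, Atkinson's formula, Explicit results}

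\begin{document}

\begin{abstract}
We evaluate the error term $\fE(T,N)$ in Atkinson's formula up to $O(T^{-1/8+\varepsilon})$, and also up to an explicit constant. It follows that the bound $\fE(T,N)\ll\log T$ is best possible, and we find the optimal constant in it. For the usual choice $N=\lfloor T\rfloor$ the error term tends to $\pi$ with a power saving, and its modulus is at most $23$ for $T\geq10^{10}$.
\end{abstract}

\maketitle

\section{Introduction}

Define $E(T)$ by
\[
\int_0^T\left|\zeta\left(\tfrac12+it\right)\right|^2dt=T\log\frac{T}{2\pi}+(2\gamma-1)T+E(T).
\]
Much of the finer theory of this function, such as Heath-Brown's mean square theorem~\cite{HB} and Jutila's comparison~\cite{Jut83} with the error term $\Delta(x)$ in the divisor problem, rests on a formula which Atkinson~\cite{Atk} found in 1949. For $A>0$ let $\Theta(A)\de1+\pi A+\sqrt{\pi^2A^2+2\pi A}$, so that $(\Theta-1)^2=2\pi A\Theta$. For a positive integer $N$ put
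\[
X\de N+\frac12,\qquad\theta\de\Theta\left(\frac XT\right),\qquad Z\de\frac{T}{2\pi\theta}=\frac14\left(\sqrt{X+\frac{2T}\pi}-\sqrt X\right)^2 .
\]
In the normalisation of~\cite{SS}, the formula reads as follows.

\begin{theorem}[Atkinson]
Let $0<A'\leq A''$ be fixed and $A'T\leq N\leq A''T$. Then $E(T)=\Sigma_1+\Sigma_2+\fE(T,N)$ with $\fE(T,N)\ll\log^2T$, where
\begin{gather*}
\Sigma_1\de\sum_{n\leq N}\frac{(-1)^nd(n)\cos\left(2T\arsinh\sqrt{\frac{\pi n}{2T}}+\sqrt{\pi^2n^2+2\pi nT}-\frac\pi4\right)}{\sqrt{2n}\left(\frac T{2\pi n}+\frac14\right)^{1/4}\arsinh\sqrt{\frac{\pi n}{2T}}},\\
\Sigma_2\de-2\sum_{n\leq Z}\frac{d(n)\cos\left(T\log\frac T{2\pi n}-T+\frac\pi4\right)}{\sqrt n\log\frac T{2\pi n}} .
\end{gather*}
\end{theorem}

The strongest estimate that we know of is Motohashi's $\fE(T,N)\ll\log T$, see~\cite{Mot87}, in which the constant is unspecified. If both sums are smoothed, then the error term becomes a constant plus $o(1)$, as Motohashi~\cite{Mot86a} and Meurman~\cite{Meu} showed. This constant is $\pi$, which is also the mean value of $E(T)$, see~\cite{HI}. An explicit estimate was obtained by Simoni\v{c} and Starichkova~\cite[Theorem 2]{SS}. For $0.9T\leq N\leq1.1T$ and $T\geq10^{20}$ it is
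\[
|\fE(T,N)|\leq95\log^2T+275\log T+2.4\cdot10^{20}.
\]

The purpose of this paper is to replace these upper bounds by an asymptotic formula. The size of $\fE(T,N)$ turns out to depend on rational approximations to $\theta$. If $Z\geq1$, then Dirichlet's theorem provides a reduced fraction $p/q$ with
\begin{equation}\label{eq:Dir}
1\leq q\leq Z^{1/4},\qquad|q\theta-p|<Z^{-1/4}.
\end{equation}
Let $\omega\de e^{\pi i/4}$, $\lambda\de\sqrt{(\theta+1)/(\theta-1)}$ and
\[
\Phi_\theta(u)\de\erf(\omega\lambda u)-\erf(\bar\omega u),\qquad\kappa(\theta)\de\frac{\max_{u\in\R}|\Phi_\theta(u)|}{\sqrt\theta\log\theta}.
\]

\begin{theorem}\label{thm:main}
Let $p/q$ be any reduced fraction satisfying~\eqref{eq:Dir}, and write
\[
\fE(T,N)=\pi+\cM+\cR,
\]
where
\[
\cM\de\frac{\log(Z/q^2)+2\gamma}{q\sqrt\theta\log\theta}\,\Im\left\{\left(\frac pq\right)^{iT}\Phi_\theta(u)\right\},\qquad u\de\sqrt{\frac T2}\left(\frac p{q\theta}-1\right).
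\]
\begin{enumerate}
\item[(a)] If $N\geq T/(4\pi)$ and $Z\geq10^8$, then $|\cR|\leq4+27/\log\theta$.
\item[(b)] If $0<A'\leq A''$ are fixed and $A'T\leq N\leq A''T$, then $\cR\ll_\varepsilon T^{-1/8+\varepsilon}$.
\end{enumerate}
\end{theorem}

Since $|\cM|\leq q^{-1}\kappa(\theta)\log T$, part (a) gives an explicit form of Motohashi's estimate.

\begin{corollary}\label{cor:table}
For $T\geq10^{10}$ and $A'T\leq N\leq A''T$ we have
\[
|\fE(T,N)|\leq a_1\log T+a_2
\]
with the values from Table~\ref{tab}. Moreover, $|\fE(T,N)|\leq1.26\log T+47$ whenever $T/(4\pi)\leq N\leq10^{-11}T^2$.
\end{corollary}

\begin{table}[h]
\centering\small
\begin{tabular}{llllll}
\toprule
$A'$&$A''$&$a_1$&$a_2$&$\mathcal K\geq$&Bound from~\cite{SS} for $T\geq10^{20}$\\
\midrule
$0.9$&$1.1$&$0.17$&$21$&$0.16$&$95\log^2T+275\log T+2.4\cdot10^{20}$\\
$0.5$&$1.5$&$0.29$&$25$&$0.26$&$217\log^2T+814\log T+3.4\cdot10^{20}$\\
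$0.1$&$1.9$&$0.58$&$43$&$0.47$&$2444\log^2T+13197\log T+2.0\cdot10^{21}$\\
\bottomrule
\end{tabular}
\caption{Values for $a_1$ and $a_2$, and lower bounds for the optimal coefficient $\mathcal K$ from Corollary~\ref{cor:sharp}.}
\label{tab}
\end{table}

The logarithm cannot be removed, and its best coefficient can be identified.

\begin{corollary}\label{cor:sharp}
Let $0<A'<A''$, and let $\mathcal K>0$ be the maximum of $q^{-1}\kappa(p/q)$ over reduced fractions $p/q\in[\Theta(A'),\Theta(A'')]$. Then, for either sign,
\[
\limsup_{T\to\infty}\ \max_{A'T\leq N\leq A''T}\frac{\pm\fE(T,N)}{\log T}=\mathcal K .
\]
\end{corollary}

If the ratio $N/T$ is held fixed, then the error term is much smaller.

\begin{corollary}\label{cor:ratio}
Let $A>0$ be fixed, $\theta_A\de\Theta(A)$ and $N=AT+O(1)$. If $\theta_A$ is rational, then $\fE(T,N)=\pi+O_\varepsilon(T^{-1/8+\varepsilon})$. Otherwise
\[
\limsup_{T\to\infty}|\fE(T,N)-\pi|=2\kappa(\theta_A)\limsup_{q\to\infty}\frac1q\log\frac1{\|q\theta_A\|},
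\]
where $\|\cdot\|$ is the distance to the nearest integer. If $\theta_A$ has finite irrationality exponent $\nu$, then $\fE(T,N)=\pi+O_\varepsilon(T^{-\min\{1/8,\,1/(2\nu)\}+\varepsilon})$.
\end{corollary}

The exponent $1/8$ is therefore valid for almost all $A$, and for $N=\lfloor T/(2\pi)\rfloor$, where $\theta_A=(3+\sqrt5)/2$. For the choice which is usually made in applications we obtain the following.

\begin{corollary}\label{cor:floor}
We have $|\fE(T,\lfloor T\rfloor)|\leq23$ for $T\geq10^{10}$, and
\[
\fE(T,\lfloor T\rfloor)=\pi+O(T^{-1/29}).
\]
\end{corollary}

According to the recent preprint~\cite{OAI}, the irrationality exponent of $\pi$ is $2$. With this input our proof gives $1/8-\varepsilon$ in place of $1/29$. Nothing else below depends on~\cite{OAI}.

We do not claim that the exponent $1/8$ is optimal. Square root cancellation suggests $1/4$, but Proposition~\ref{prop:div} shows that this would imply the conjecture $\Delta(x)\ll_\varepsilon x^{1/4+\varepsilon}$.

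Our proof starts from Atkinson's identity for $E(T)$. In place of Vorono\"i's series we use the period function of $\sum d(n)e^{2\pi iny}$, studied by Bettin and Conrey~\cite{BC} following Lewis and Zagier. This expresses $\fE(T,N)$ through the error term in Wilton's approximate functional equation~\cite{Wil}. We then apply the hyperbola method, as Motohashi~\cite{Mot83} did for the approximate functional equation for $\zeta^2(s)$. See~\cite{Jut86,Mot86b} for the finer behaviour of the error term in that equation.

The paper is organised as follows. Section~\ref{sec:exact} contains a contour integral formula for $E(T)$, and in Section~\ref{sec:saddle} we extract $\Sigma_1$ and $\Sigma_2$ from it. What remains is reduced in Section~\ref{sec:red} to two integrals. Their estimation in Section~\ref{sec:two} gives Theorem~\ref{thm:main}(a). Part (b) is deduced in Section~\ref{sec:short} from an estimate for short exponential sums, and the corollaries are proved in Section~\ref{sec:cor}.

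\section{A contour integral formula for $E(T)$}\label{sec:exact}

We write $e(w)\de e^{2\pi iw}$, and $O^*(B)$ denotes a quantity of modulus at most $B$. Two conventions are in force in Sections~\ref{sec:exact}--\ref{sec:two}.

Firstly, numerical constants refer to the hypotheses of Theorem~\ref{thm:main}(a). Then $\theta>2$, $T>4\pi\cdot10^8$, $X=(\theta-1)^2Z>10^8$, and
\[
\cL\de\frac{\log X}{\sqrt Z\log\theta}\leq\frac1{\sqrt Z}\left(2+\frac{\log Z}{\log2}\right)<0.0029 .
\]
In case (b) we take $T$ large, and $\theta$ lies in a compact subset of $(1,\infty)$. All estimates then hold with the same proofs, but with constants depending on $A'$ and $A''$. The only step which needs a comment is indicated after Lemma~\ref{lem:saddle}.

Secondly, we treat $X$ as a real parameter and assume that $\theta$ is irrational. This is permissible by continuity, because a slight decrease of $X$ changes neither $\Sigma_1$ nor $\Sigma_2$, and preserves~\eqref{eq:Dir} and the inequalities above.

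The variables $x$ and $y$ are always related by $x=1+1/y$. Let $F(y)\de\sum_{n\geq1}d(n)e(ny)$ for $\Im y>0$. The next lemma is a form of~\cite[Theorem 1]{BC}.

\begin{lemma}\label{lem:period}
For $|\arg y|<\pi$ let
\[
\psi(y)\de\frac{\log(2\pi y)-\gamma}{2\pi iy}+\frac{\log(2\pi/y)-\gamma}{2\pi i}+\frac{y-1}{4y}+\frac i{2\pi}\int_{\R}\frac{|\zeta(\frac12+it)|^2}{\cosh\pi t}y^{-\frac12-it}dt .
\]
Then
\begin{alignat}{2}
F(y)&=y^{-1}F(-x)+\psi(y)&&(\Im y>0),\label{eq:up}\\
F(-y)&=y^{-1}F(x)-\psi(y)+\frac{y-1}{2y}\qquad&&(\Im y<0).\label{eq:down}
\end{alignat}
Also $|y\psi(y)|\leq10+\left|\log|y|\right|$ for $\Re y\geq0$ and $0<|y|\leq2$.
\end{lemma}

\begin{proof}
Mellin inversion and the functional equation give
\[
F(y)=\frac1{2\pi i}\int_{(2)}\zeta(s)\zeta(1-s)\frac{1+i\tan(\pi s/2)}2\,y^{-s}ds .
\]
Move the path to $\Re s=1/2$. The residue at $s=1$ is $(\log(2\pi y)-\gamma)/(2\pi iy)-1/(4y)$. Do the same for $y^{-1}F(e^{\pi i}/y)=y^{-1}F(-x)$ and replace $s$ by $1-s$. This gives the same integral with $-\cot$ in place of $\tan$. Subtraction yields~\eqref{eq:up}, and~\eqref{eq:down} is its conjugate. Finally, $|\zeta(\frac12+it)|\leq2+2|t|$, so the last term of $\psi$ is $O^*(5|y|^{-1/2})$ for $\Re y\geq0$. The stated bound follows.
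\end{proof}

Put
\[
K_s(x)\de\frac{x^{s-1}}{\log x},\qquad k_s(y)\de\frac{x^s}{(1+y)\log x},\qquad\text{so that}\quad k_s\,dy=-yK_s\,dx .
\]
We omit the subscript if $s=\frac12+iT$. Let $\ell\de(\theta-1)/(2\sqrt T)$, and let $\theta^*$ be one of the numbers $\theta\pm\ell$, to be chosen in Section~\ref{sec:red}. Let $x_\pm\de\theta^*\pm i\ell$, and let $y_\pm$ be the corresponding values of $y$.

\begin{proposition}\label{prop:exact}
We have $E(T)=\pi+2\Im\mathcal P+O^*(1/T)$, where
\[
\mathcal P\de\int_{y_-}^{\omega\infty}F(y)k(y)\,dy+\int_{x_-}^{\bar\omega\infty}F(-x)K(x)\,dx-\int_{x_+}^{x_-}y\psi(y)K(x)\,dx .
\]
\end{proposition}

\begin{proof}
Let $\mathfrak G(s)$ be the analytic continuation of
\[
2\sum_{n\geq1}d(n)\int_0^\infty y^{-s}(1+y)^{s-1}\cos(2\pi ny)\,dy\qquad(\Re s<0).
\]
Atkinson's identity~\cite{Atk}, with the remainder in Stirling's formula estimated as in~\cite[Section 2]{SS}, is
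\begin{equation}\label{eq:Atk}
E(T)=-i\int_{1/2-iT}^{1/2+iT}\mathfrak G(s)\,ds+O^*\left(\frac1{4T}\right).
\end{equation}
Split the cosine and rotate the two paths. We see that for $\Re s<0$ the function
\[
\mathfrak P(s)\de\int_0^{i\infty}F(y)k_s\,dy+\int_0^{-i\infty}F(-y)k_s\,dy
\]
is a primitive of $\mathfrak G$, and it is real for real $s$. Let the first path pass through $y_-$. Using~\eqref{eq:up} between $0$ and $y_-$, and~\eqref{eq:down} between $0$ and $-i$, we get
\begin{multline*}
\mathfrak P(s)=\int_{y_-}^{\omega\infty}F(y)k_s\,dy+\int_{x_-}^{\bar\omega\infty}F(-x)K_s\,dx-\int_{1+i}^{x_-}y\psi(y)K_s\,dx\\
+\int_{-i}^{-i\infty}F(-y)k_s\,dy+\int_{1+i}^{1+i\infty}F(x)K_s\,dx+\frac12\int_{1+i}^{1+i\infty}(y-1)K_s\,dx .
\end{multline*}
The first five terms are entire in $s$. The derivative of the sixth is $(1+i)^s/(2s)$ plus a function holomorphic for $\Re s<1$. Thus the only pole of $\mathfrak G$ in this half-plane is $s=0$, with residue $1/2$. For $s<0$ the sixth term equals
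\[
\frac12\int\left(\frac1{e^v-1}-1\right)e^{sv}\frac{dv}v,\qquad v=\log(1+i)+\omega t,\quad t\geq0 .
\]
This continues $\mathfrak P$ to $\Re(\omega s)<0$, and by reflection to the conjugate half-plane. Moving the path in~\eqref{eq:Atk} to the left of $0$, we find that its main term is $\pi+2\Im\mathfrak P(\frac12+iT)$.

Now let $s=\frac12+iT$, and recall that $|x^{iT}|=e^{-T\arg x}$. At $y=-it$ the fourth integrand is at most $3\exp(-2\pi t-\pi T/(4t))$ in modulus. The fifth and sixth terms are $O^*(e^{-\pi T/4})$. On the segment $[1+i,x_+]$ we have $\arg x\geq1/(5\sqrt T)$, and the bound from Lemma~\ref{lem:period} applies. Each of these four contributions is $O^*(T^{-2})$.
\end{proof}

\section{The saddle point lemma}\label{sec:saddle}

For a real $Y\geq1$ we use two substitutions.

\emph{Type 1.} Let $\vartheta=\Theta(Y/T)$, $\rho=1/\vartheta$, $y=(1+z)/(\vartheta-1)$, and
\[
c=\frac{\vartheta^{-1/2+iT}e^{iT(1-\rho)}}{\log\vartheta},\qquad h(z)=\frac{\log\vartheta}{\sqrt{1+z}\sqrt{1+\rho z}\,\log x}.
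\]

\emph{Type 2.} For $Y\leq Z$ let $\vartheta=T/(2\pi Y)\geq\theta$, $\rho=0$, $\bar x=\vartheta(1+z)$, and
\[
c=\frac{\vartheta^{1/2-iT}e^{iT}}{\log\vartheta},\qquad h(z)=\frac{\log\vartheta}{\sqrt{1+z}\,\log(\vartheta(1+z))}.
\]
They transform $k(y)e(Yy)\,dy$ and $\overline{K(x)e(-Yx)\,dx}$, respectively, into $c\,h(z)e^{iT\phi(z)}dz$, where
\[
\phi(z)\de(1-\rho)z+\log(1+\rho z)-\log(1+z)=z^2\int_\rho^1\frac{\tau\,d\tau}{1+\tau z}.
\]
Write $T\phi(z)=\Lambda z^2(1+b(z))$ with $\Lambda\de T(1-\rho^2)/2$. For Type 1 we have $(1-\rho)^2=2\pi Y\rho/T$, so $\Lambda\geq\sqrt T$ in all cases.

Let $\Gamma$ be the path which goes along a segment from $-1$ to $-(1+i)/2$, and then along the line $z=\omega r$ to $\omega\infty$. Let $\Gamma_0$ be its part with $|r|\leq1/4$.

\begin{lemma}[Saddle point lemma]\label{lem:saddle}
For both types and $|z|\leq1/4$ we have
\begin{equation}\label{eq:local}
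|h(z)-1|\leq4|z|,\quad\left|\frac{h(z)+h(-z)}2-1\right|\leq16|z|^2,\quad|b(z)|\leq\frac43|z|,\quad\Re b(z)\geq-\frac15 .
\end{equation}
Moreover,
\begin{gather}
\int_{\Gamma\setminus\Gamma_0}|he^{iT\phi}|\,|dz|\leq T^{-10},\label{eq:tail}\\
\int_\Gamma he^{iT\phi}dz=\omega\sqrt{\frac\pi\Lambda}\left(1+O^*\left(\frac{20}\Lambda\right)\right).\label{eq:saddle}
\end{gather}
\end{lemma}

\begin{proof}
The number $1+b(z)$ is a weighted mean of the values $1/(1+\tau z)$, $0\leq\tau\leq1$. For Type 1 the same is true of $\log x/\log\vartheta$, because $\log x=\int_0^1(y+t)^{-1}dt$. If $|z|<1$, then by convexity such a mean equals $1/(1+z')$ with $|z'|\leq|z|$. This proves the bounds for $b$, and gives $|h-1|\leq2/3$ on $|z|\leq1/4$ for Type 1. For Type 2, majorising the power series gives
\[
|h-1|\leq\sqrt{\frac43}\left(1-\frac{\log(4/3)}{\log2}\right)^{-1}-1<1 .
\]
Schwarz's lemma now yields~\eqref{eq:local}.

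We have $\Re(1+\omega t)^{-1}\geq(1+\sqrt2t)^{-1}$ for $t\geq0$, and $\Re(1+\omega t)^{-1}\geq1$ for $-1/\sqrt2\leq t\leq0$. Hence $|e^{iT\phi(\omega r)}|$ is at most $e^{-\Lambda r/6}$ for $r\geq1/4$, and at most $e^{-\Lambda/16}$ for $-1/\sqrt2\leq r\leq-1/4$. The latter bound persists on the segment $1+z=t(1-i)$, $0<t\leq1/2$, since there
\[
\frac d{dt}\Im\phi=-(1-\rho)\left(1+\rho|1+\rho z|^{-2}\right)<0 .
\]
On $\Gamma\setminus\Gamma_0$ we have $1/7\leq|\arg(1+z)|\leq\pi/4$ and $|1+\rho z|\geq1-\rho\geq T^{-1/2}$. Therefore $|\log\vartheta/\log x|$ is at most $\sqrt2\max\{1,|1+z|\}$ for Type 1, and at most $7\log T$ for Type 2. Thus $|h|\leq T(|1+z|^{1/2}+|1+z|^{-1/2})$. The integral in~\eqref{eq:tail} is then at most $20Te^{-\sqrt T/24}<T^{-10}$.

On $\Gamma_0$ put $v=-\Lambda r^2b(\omega r)$. Then
\[
he^{iT\phi}=e^{-\Lambda r^2}\bigl(1+(h-1)+v+(h-1)(e^v-1)+(e^v-1-v)\bigr).
\]
The even parts of $h-1$ and $v$ are bounded by $16r^2$ and $\Lambda r^4$. The last two terms are bounded by $\frac{16}3\Lambda r^4e^{\Lambda r^2/5}$ and $\frac89\Lambda^2r^6e^{\Lambda r^2/5}$. Integration gives a relative error of at most
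\[
\frac1\Lambda\left(8+\frac34+4\left(\frac54\right)^{5/2}+\frac53\left(\frac54\right)^{7/2}\right)<\frac{19.4}\Lambda .
\]
Together with~\eqref{eq:tail}, this proves~\eqref{eq:saddle}.
\end{proof}

In case (b) the pole $1/\vartheta-1$ of a function $h$ of Type 2 may lie in the disk $|z|\leq1/4$. However, $h$ is uniformly bounded in a fixed neighbourhood of $\Gamma_0$. So~\eqref{eq:local} holds near $\Gamma_0$, with other constants for $h$, and we use the bounds for $h$ nowhere else.

Define
\[
J_n\de\int_0^{\omega\infty}k(y)e(ny)\,dy,\qquad L_n\de\int_0^{\bar\omega\infty}K(x)e(-nx)\,dx,
\]
where the paths are the images of $\Gamma$. By Cauchy's theorem any $\vartheta>1$ may be used to form these images.

\begin{proposition}\label{prop:sums}
We have
\[
2\Im\Bigl\{\sum_{n\leq X}d(n)J_n+\sum_{n\leq Z}d(n)L_n\Bigr\}=\Sigma_1+\Sigma_2+O^*\left(350T^{-1/4}+130\cL\right).
\]
\end{proposition}

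\begin{proof}
Apply~\eqref{eq:saddle} with $Y=n$. For Type 1 we have
\begin{gather*}
\log\vartheta=2\arsinh\sqrt{\frac{\pi n}{2T}},\qquad T(1-\rho)=\sqrt{\pi^2n^2+2\pi nT}-\pi n,\\
|c|\sqrt{\frac\pi\Lambda}=\frac1{\sqrt n\log\vartheta}\sqrt{\frac{1-\rho}{1+\rho}},\qquad\frac{1+\rho}{1-\rho}=2\sqrt{\frac T{2\pi n}+\frac14}.
\end{gather*}
For Type 2 we have $|c|\sqrt{\pi/\Lambda}=1/(\sqrt n\log\vartheta)$. Hence the main terms are exactly those of $\Sigma_1$ and $\Sigma_2$.

The error in $2J_n$ is at most
\[
\frac{80}{T\sqrt n\,\log\vartheta\,\sqrt{(1-\rho)(1+\rho)^3}} .
\]
If $\rho\geq1/2$, then $\log\vartheta\geq2(1-\rho)/(1+\rho)$ and $1-\rho\geq\sqrt{\pi n/T}$ show that this is at most $14T^{-1/4}n^{-5/4}$. These $n$ contribute at most $14\zeta^2(5/4)T^{-1/4}\leq350T^{-1/4}$.

If $\rho<1/2$, then $(1-\rho)(1+\rho)^3\geq1$ and $n\leq\theta\vartheta Z$. We use $\sum_{n\leq t}d(n)n^{-1/2}\leq2\sqrt t\log(et)\leq2.12\sqrt t\log X$ for $t\leq X$. The terms with $2<\vartheta\leq\sqrt\theta$ contribute at most $39\theta^{-1/4}(\log\theta)\cL\leq58\cL$, and the remaining ones at most $55\cL$.

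Finally, the error in $2L_n$ is at most $80/(T\sqrt n\log\theta)$, which contributes at most $14\cL$.
\end{proof}

\section{Reduction to two integrals}\label{sec:red}

For $Y\geq10^8$ put $M\de\lfloor\sqrt Y\rfloor$ and
\[
U(w)\de\begin{cases}\phantom{-}\sum_{n>Y}d(n)e((n-Y)w),&\Im w>0,\\-\sum_{n\leq Y}d(n)e((n-Y)w),&\Im w<0.\end{cases}
\]
Both halves of $U$ are close to the same meromorphic function $2G$, where
\[
G(w)\de\sum_{a\leq M}g_a(w),\qquad g_a(w)\de\frac{e(\beta_aaw)}{1-e(aw)},\qquad\beta_a\de\left\lfloor\frac Ya\right\rfloor+1-\frac Ya\in(0,1].
\]

\begin{lemma}\label{lem:corner}
Let $C\de U-2G$ and $\eta=|\Im w|>0$. Then
\[
|C(w)|\leq2+\frac{\log Y}{25Y\eta^2},\qquad|G(w)|\leq\sqrt Y+\frac{\log(eM)}{2\pi\eta}.
\]
\end{lemma}

\begin{proof}
We use $(1-e^{-t})^{-1}\leq1+1/t$, which gives the second bound at once. For the first, write $n=ab$ and expand $g_a$ into a geometric series.

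If $\Im w>0$, then $C(w)=\sum_{a,b>M}e((ab-Y)w)$. Here $ab-Y\geq(a+b-2M-2)\sqrt Y$, so $|C(w)|\leq(1+1/(2\pi\sqrt Y\eta))^2$. If $\Im w<0$, then
\[
C(w)=\sum_{1\leq a,b\leq M}e((ab-Y)w)+2\sum_{1\leq a\leq M}\sum_{b\leq0}e((ab-Y)w).
\]
In the first sum $Y-ab\geq M(2M-a-b)/2$. Therefore
\[
|C(w)|\leq\left(1+\frac1{\pi M\eta}\right)^2+e^{-2\pi Y\eta}\left(2M+\frac{\log(eM)}{\pi\eta}\right).
\]
Since $e^{-t}\leq\min\{t^{-1},t^{-2}\}$, both bounds are at most $2+(0.254+0.0254\log Y)/(Y\eta^2)$, which is sufficient.
\end{proof}

From now on the index $j\in\{1,2\}$ refers to the substitution of Type $j$ with $\vartheta=\theta$. Thus
\[
(Y_1,\alpha_1)\de\left(X,\frac1{\theta-1}\right),\quad(Y_2,\alpha_2)\de(Z,\theta),\quad y=\alpha_1(1+z_1),\quad\bar x=\alpha_2(1+z_2),
\]
and $U_j,G_j,C_j,M_j$ are formed with $Y=Y_j$. Direct calculation shows that
\begin{equation}\label{eq:sizes}
\Lambda_j\geq\frac{3T}8\geq4.7Z,\qquad\alpha_j\sqrt{Y_j}\geq\sqrt Z,\qquad|c_j|\sqrt{\frac{\pi Y_j}{\Lambda_j}}\leq\frac1{\log\theta}.
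\end{equation}

\begin{proposition}\label{prop:red}
Let $\cI_j\de\int_{\omega\R}e^{i\Lambda_jz^2}G_j(\alpha_j(1+z))\,dz$. Then
\[
\fE(T,N)=\pi+4\Im\left\{c_1\cI_1+\overline{c_2\cI_2}\right\}+O^*\left(350T^{-1/4}+220\cL\right).
\]
\end{proposition}

\begin{proof}
Let the paths of all $J_n$ and $L_n$ pass through $x_+$ and $x_-$. Then
\[
B\de\mathcal P-\sum_{n\leq X}d(n)J_n-\sum_{n\leq Z}d(n)L_n=B_1+\overline{B_2}+\int_{x_+}^{x_-}K(x)D(x)\,dx,
\]
where
\begin{gather*}
B_j\de c_j\int h_je^{iT\phi_j}U_j(\alpha_j(1+z))\,dz,\\
D(x)\de y\sum_{n\leq X}d(n)e(ny)-\sum_{n\leq Z}d(n)e(-nx)-y\psi(y).
\end{gather*}
The path of $B_j$ has two pieces. The first follows $\Gamma$ from $-1$ and leaves the line $\omega\R$ horizontally for $z_j(x_+)$. The second goes horizontally from $z_j(x_-)$ to $\Gamma$ and follows it to infinity. By Propositions~\ref{prop:exact} and~\ref{prop:sums} it is enough to show that
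\begin{equation}\label{eq:B}
B=2c_1\cI_1+2\overline{c_2\cI_2}+O^*(41\cL).
\end{equation}
On $\Gamma\setminus\Gamma_0$ we have $|c_jU_j|\leq T^5$, so this part is negligible by~\eqref{eq:tail}. Elsewhere we insert $U_j=2G_j+C_j$. For a pair of functions $f=(f_1,f_2)$ write
\[
[f](x)\de e(-Zx)f_2(-x)-ye(Xy)f_1(y).
\]
Then $D=[U]-y\psi$ for $\Im x>0$ by definition, and $D=[U]$ for $\Im x<0$ by~\eqref{eq:up}.

\emph{Contribution of $G_j$.} Each pair of positive integers $(a,a')$ contributes a simple pole at $x=1+a'/a$ with residue $1/(2\pi ia)$. It contributes it to $e(-Zx)G_2(-x)$ if $a\leq M_2$, and to $ye(Xy)G_1(y)$ if $a'\leq M_1$. These cancel in $[G]$ unless exactly one of the two inequalities holds. So $[G]$ has no pole with
\[
\frac{M_1}{M_2+1}<x-1<\frac{M_1+1}{M_2}.
\]
This interval of values of $x$ contains $\theta=1+\sqrt{X/Z}$, and its length exceeds $(\theta-1)/(\sqrt Z+1)>4\ell$. We can therefore choose $\theta^*$ so that $[G]$ is holomorphic on the closed disk $|x-\theta^*|\leq\ell$.

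In the integral of $2K[G]$, move the path so that it crosses the real axis at $\theta$, and then separate the two terms. They join the two pieces of $B_1$ and of $\overline{B_2}$, respectively. Since $G_j$ has only real poles, the resulting paths may be straightened to $\Gamma_0$. There, by~\eqref{eq:local}, \eqref{eq:sizes} and Lemma~\ref{lem:corner},
\[
|h_je^{iT\phi_j}-e^{-\Lambda_jr^2}|\leq\left(4|r|+\tfrac43\Lambda_j|r|^3\right)e^{-\frac45\Lambda_jr^2},\qquad|G_j|\leq\sqrt{Y_j}\left(1+\frac{\log X}{8\sqrt Z|r|}\right).
\]
Apart from negligible Gaussian tails, we thus obtain $2c_j\cI_j$ with an error of at most
\[
\frac2{\log\theta}\left(\frac{7.1}{\sqrt{\pi\Lambda_j}}+\frac{5.5\log X}{8\sqrt Z}\right)\leq2\cL .
\]

\emph{Contribution of $C_j$.} Put $\tau=\sqrt T|\Im z|$. Lemma~\ref{lem:corner} gives
\begin{equation}\label{eq:cC}
|c_jC_j|\leq\frac{\sqrt\theta}{\log\theta}\left(2+\frac{2\pi\log X}{25\tau^2}\right)\leq\cL\sqrt T\left(0.05+\frac{0.11}{\tau^2}\right).
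\end{equation}
On the paths of $B_j$ we have $\tau\geq1/4$. On $\Gamma_0$ we have $|h_je^{iT\phi_j}|\leq2e^{-0.3Tr^2}$, so this part contributes at most $3\cL$ for each $j$. The four horizontal segments have length at most $1.01/\sqrt T$. They lie in the disk $|z|\leq1.01/\sqrt T$, where $|h_je^{iT\phi_j}|\leq1.7$. Together they contribute at most $13\cL$.

It remains to integrate $f\de K\cdot(D-2[G])$ from $x_+$ to $x_-$. This function is holomorphic on $|x-\theta^*|\leq\ell$. At a boundary point $x=\theta^*+\ell e^{i\varphi}$ we have
\[
|z_j|\leq\frac{1.01}{\sqrt T},\qquad\tau\geq\frac{|\sin\varphi|}4,\qquad\frac{|dz_j|}{|dx|}\leq\frac{0.501}{\ell\sqrt T}.
\]
If $\Im x>0$, then also $|y\psi|\leq\log X$ and hence $|Ky\psi|\leq0.21\cL/\ell$. By~\eqref{eq:cC},
\[
|f(x)|\leq\frac{(2\cdot1.7\cdot1.81\cdot0.501+0.21)\cL}{\ell\sin^2\varphi}\leq\frac{3.3\cL}{\ell\sin^2\varphi}.
\]
The maximum principle, applied to $(1-(x-\theta^*)^2/\ell^2)^2f(x)$, gives $|f(\theta^*+i\ell t)|\leq13.2\cL\ell^{-1}(1+t^2)^{-2}$ for $|t|\leq1$. The integral is therefore $O^*(17\cL)$. This proves~\eqref{eq:B}.
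\end{proof}

\section{Estimation of the integrals $\cI_j$}\label{sec:two}

We drop the index $j$ when no confusion can arise. For real $v\neq0$ let $\mathsf f(v)\de\sgn v-\erf(\omega v)$. The classical representations
\[
e^{iv^2}\mathsf f(v)=-\frac1{\pi i}\int_{\omega\R}\frac{e^{iz^2}}{z-v}\,dz=\frac{2\sgn v}{\sqrt\pi}\int_0^\infty e^{-t^2-2\omega|v|t}dt
\]
give
\begin{equation}\label{eq:f}
|\mathsf f(v)|\leq\min\left\{1,\frac1{\sqrt\pi|v|}\right\},
\end{equation}
where for the second bound the last path is rotated by $-\pi/4$. Also $|\mathsf f'(v)|=2/\sqrt\pi$. The polar part of $g_a$ at $n/a$ is
\[
g_{a,n}(w)\de-\frac{e(-Yn/a)}{2\pi i(aw-n)}.
\]
With $v=\sqrt\Lambda\,(n/(a\alpha)-1)$ we have
\begin{gather}
\Pi(a,n)\de\int_{\omega\R}e^{i\Lambda z^2}g_{a,n}(\alpha(1+z))\,dz=\frac{e(-Yn/a)}{2a\alpha}e^{iv^2}\mathsf f(v),\label{eq:Pi}\\
|\Pi(a,n)|\leq\frac1{2\pi}\sqrt{\frac\pi\Lambda}\min\left\{\frac{\sqrt{\pi\Lambda}}{a\alpha},\frac1{|a\alpha-n|}\right\}.\label{eq:Pibound}
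\end{gather}
The point $x=p/q$ corresponds to the reduced fractions $p_1/q_1\de q/(p-q)$ and $p_2/q_2\de p/q$. Let
\[
G_j^\sharp\de\sum_{m\leq\sqrt{Y_j}/q_j}g_{mq_j,mp_j},\quad\cI_j^\sharp\de\sum_{m\leq\sqrt{Y_j}/q_j}\Pi(mq_j,mp_j),\quad H_j\de\sum_{m\leq\sqrt{Y_j}/q_j}\frac1m .
\]

\begin{lemma}\label{lem:polar}
With $L\de\log(Z/q^2)+2\gamma$ we have
\[
\left|4\Im\left\{c_1\cI_1^\sharp+\overline{c_2\cI_2^\sharp}\right\}-\cM\right|\leq\frac{2.5LZ^{-1/6}+11Z^{-1/4}}{\sqrt\theta\log\theta}\leq\frac{1.7}{\log\theta}.
\]
\end{lemma}

\begin{proof}
Let $\xi_j\de p_j/(q_j\alpha_j)-1$ and $u_j\de\sqrt{\Lambda_j}\,\xi_j$. Then $|\xi_j|\leq Z^{-1/4}$, $u_2=u$ and $u_1=-\lambda u(1+\xi_1)$. By~\eqref{eq:Pi} and the definition of $\phi_j$, the number $4(c_1\cI_1^\sharp+\overline{c_2\cI_2^\sharp})$ equals
\begin{equation}\label{eq:polar}
\frac{(p/q)^{iT}}{q\sqrt\theta\log\theta}\left(2H_1(1+\xi_1)e^{-iu_1^2b_1(\xi_1)}\mathsf f(u_1)+2H_2e^{iu^2b_2(\xi_2)}\overline{\mathsf f(u)}\right).
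\end{equation}
Since $\sqrt X/q_1=(1+\xi_1)\sqrt Z/q$, we have $|2H_j-L|\leq5Z^{-1/4}$. By~\eqref{eq:local} and~\eqref{eq:f},
\begin{gather*}
\left|\left(e^{\pm iu_j^2b_j(\xi_j)}-1\right)\mathsf f(u_j)\right|\leq\frac1{\sqrt\pi}\min\left\{\frac{4u_j^2}{3\sqrt{\Lambda_j}},\frac2{|u_j|}\right\}\leq\Lambda_j^{-1/6},\\
|\mathsf f(u_1)-\mathsf f(-\lambda u)|\leq\frac{2.03}{\sqrt\pi}\min\left\{\frac{u_1^2}{\sqrt{\Lambda_1}},\frac1{|u_1|}\right\}\leq1.15\Lambda_1^{-1/6},
\end{gather*}
and $|\xi_1\mathsf f(u_1)|\leq\Lambda_1^{-1/2}$. These four errors add up to at most $2.5Z^{-1/6}$. Finally, $\mathsf f(-\lambda u)+\overline{\mathsf f(u)}=\Phi_\theta(u)$.
\end{proof}

The other poles are handled by counting. Let $n_a$ denote the integer nearest to $a\alpha$.

\begin{lemma}\label{lem:count}
Let $\alpha$ be irrational, $p/q$ any reduced fraction, $\delta=|q\alpha-p|$, and $V,\chi>0$. Then
\[
\sum_{\substack{a\leq V\\n_a/a\neq p/q}}\min\left\{\frac{\chi V}a,\frac1{\|a\alpha\|}\right\}\leq V\left(6+4\log^+\frac\chi2\right)+(2q+\chi V\delta)\log(q+\chi V\delta).
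\]
\end{lemma}

\begin{proof}
The sum is $\int_0^\infty\mathcal N(t)\,dt$, where $\mathcal N(t)$ counts the admissible $a\leq V_t\de V\min\{1,\chi/t\}$ with $\|a\alpha\|\leq1/t$. For such $a$ the integer
\[
qn_a-pa=q(n_a-a\alpha)+a(q\alpha-p)
\]
is nonzero. It takes at most $2q/t+V_t\delta$ values, and none if $t>q+\chi V\delta$. Each value determines $a$ modulo $q$ and confines it to an interval of length $\min\{V_t,2q/(t\delta)\}$. Hence
\[
\mathcal N(t)\leq\left(\frac{2q}t+V_t\delta\right)\left(1+\min\left\{\frac{V_t}q,\frac2{t\delta}\right\}\right)\leq\frac{4V_t}t+\frac{2q+\chi V\delta}t .
\]
Use this for $t>2$, and $\mathcal N(t)\leq V$ for $t\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $0<\beta\leq1$ the function
\[
\frac{e(\beta v)}{1-e(v)}+\frac1{2\pi iv}
\]
is holomorphic and bounded in the strip $|\Re v-\Im v|\leq1/2$. On the boundary $v=\pm\frac12+t(1+i)$ the first term is at most $(1+e^{-2\pi|t|}\cos2\pi t)^{-1}\leq1.072$ in modulus, and the second is at most $\sqrt2/\pi$. By the Phragm\'en--Lindel\"of principle,
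\begin{equation}\label{eq:row}
|g_a(w)-g_{a,n_a}(w)|\leq1.53\qquad(w\in\alpha+\omega\R).
\end{equation}
Thus $\cI=\sum_{a\leq M}\Pi(a,n_a)+O^*(1.53\sqrt{\pi Y/\Lambda})$. A term of $\cI^\sharp$ which is missing from this sum has $|a\alpha-n|>1/2$, so the minimum in~\eqref{eq:Pibound} is at most $2$ for it. To the terms which are not in $\cI^\sharp$ we apply Lemma~\ref{lem:count} with $p_j/q_j$, $V=\sqrt{Y_j}$ and
\[
\chi_1=\pi\sqrt{\theta-1/\theta},\qquad\chi_2=\pi/\sqrt\theta .
\]
By~\eqref{eq:Dir} we have $q_j\leq1.01\sqrt{Y_j}Z^{-1/4}$ and $\chi_j|q_j\alpha_j-p_j|\leq3.85Z^{-1/4}$. Therefore
\begin{gather*}
|\cI_j-\cI_j^\sharp|\leq\sqrt{\frac{\pi Y_j}{\Lambda_j}}\left(1.53+\frac{\mathcal D_j}{2\pi}\right),\\
\mathcal D_j\de8+4\log^+\frac{\chi_j}2+6Z^{-1/4}\log\left(5\theta Z^{1/4}\right).
\end{gather*}
Here $\mathcal D_1+\mathcal D_2\leq19+2.12\log\theta$. The error in Proposition~\ref{prop:red} is at most $2.5$. By~\eqref{eq:sizes} and Lemma~\ref{lem:polar},
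\[
|\cR|\leq2.5+\frac{1.7}{\log\theta}+\frac4{\log\theta}\left(3.06+\frac{19+2.12\log\theta}{2\pi}\right)\leq4+\frac{27}{\log\theta}.\qedhere
\]
\end{proof}

\section{On short exponential sums}\label{sec:short}

For part (b) we need cancellation between the poles. In this section $f\lesssim g$ means $f\ll_\varepsilon Y^\varepsilon g$ for every $\varepsilon>0$. The notation in the next proposition and its proof is local.

\begin{proposition}\label{prop:short}
Let $Y$ be large, $Y^{1/3}\leq\Delta\leq Y^{1/2}$, and let $W$ be a smooth function supported in $[-2,2]$ with $W^{(k)}\ll_k1$. Let $\alpha\in\R$, and let $p/q$ be a reduced fraction with $q\ll Y^{1/4}$ and $q\alpha-p\ll Y^{-1/4}$. Put
\begin{gather*}
S\de\sum_nd(n)e(n\alpha)W\left(\frac{n-Y}\Delta\right),\\
\mathfrak m\left(\frac pq\right)\de\frac1q\int\left(\log\frac t{q^2}+2\gamma\right)e\left(\left(\alpha-\frac pq\right)t\right)W\left(\frac{t-Y}\Delta\right)dt .
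\end{gather*}
Then $S-\mathfrak m(p/q)\lesssim\Omega\de(\Delta Y)^{1/4}$.
\end{proposition}

For comparison, Ernvall-Hyt\"onen and Karppinen~\cite{EK} have the bound $\Delta^{1/6}Y^{1/3+\varepsilon}$ for cusp form coefficients. A power saving for $d(n)$ in the range $\Delta\geq Y^{1/3+\varepsilon}$, with far more general twists, is proved in~\cite{MSTT}. As in that paper, we dissect a neighbourhood of the hyperbola.

\begin{proof}
For a reduced fraction $p'/q'$ put $\eta=|\alpha-p'/q'|+1/\Delta$. Call the fraction \emph{close} if $q'^2\eta\leq\sqrt{\Delta/Y}$. A close fraction has $q'\leq\Delta/\Omega\leq Y^{1/8}$. For $q'\leq Y$, integration by parts gives
\begin{equation}\label{eq:m}
\mathfrak m(p'/q')\lesssim_k\Delta\,q'^{-1}(\Delta\eta)^{-k}\qquad(k\geq0).
\end{equation}
With $k=1/2$ this shows that $\mathfrak m(p/q)\lesssim\Omega$ if $p/q$ is not close.

\emph{Case 1: some fraction $p'/q'$ is close.} If $p/q$ is close, we take $p'/q'=p/q$. Otherwise $|\alpha-p'/q'|\geq1/(2qq')\gg\Delta^{-3/4}$, so $\mathfrak m(p'/q')$ is negligible by~\eqref{eq:m}. In both situations it is enough to prove that $S-\mathfrak m(p'/q')\lesssim\Omega$.

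Let $f(t)=e((\alpha-p'/q')t)W((t-Y)/\Delta)$. Vorono\"i's formula~\cite[Theorem 1.7]{Jut87} states that $S-\mathfrak m(p'/q')$ is equal to
\[
\frac1{q'}\sum_{n\geq1}d(n)\int\left(4e\Bigl(\frac{n\overline{p'}}{q'}\Bigr)K_0\Bigl(\frac{4\pi\sqrt{nt}}{q'}\Bigr)-2\pi e\Bigl(-\frac{n\overline{p'}}{q'}\Bigr)Y_0\Bigl(\frac{4\pi\sqrt{nt}}{q'}\Bigr)\right)f(t)\,dt,
\]
where $p'\overline{p'}\equiv1\pmod{q'}$. The Bessel function $K_0$ is negligible here, while $Y_0(v)=\Re\{e^{iv}\Upsilon(v)\}$ with $\Upsilon^{(k)}(v)\ll_kv^{-1/2-k}$. Since $\Delta^2\leq Y$, integration by parts leaves only those $n$ for which
\[
\sqrt n-q'\sqrt Y\,|\alpha-p'/q'|\lesssim q'\sqrt Y/\Delta .
\]
Each of them contributes $\lesssim\Delta q'^{-1/2}(nY)^{-1/4}$. The total is
\[
\lesssim\Delta q'^{-1/2}Y^{-1/4}\cdot\frac{q'\sqrt Y}\Delta\left(q'\eta\sqrt Y\right)^{1/2}=q'\sqrt{\eta Y}\leq\Omega .
\]

\emph{Case 2: no fraction is close.} We must show that $S\lesssim\Omega$. Write $d(n)=2\sum_{ab=n}V(a/b)$, where $V$ is smooth, $V(t)+V(1/t)=1$, and $V(t)=0$ for $t\geq2$. A smooth dyadic partition reduces the problem to sums $S_A$ with $a\asymp A\ll\sqrt Y$. Put $H=A/\Delta$.

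By Poisson summation, the sum over $b$ is $\ll_kH^{-1}\sum_h(1+|a\alpha-h|/H)^{-k}$. Call a pair $(a,h)$ \emph{resonant} if $a\asymp A$ and $a\alpha-h\lesssim H$. As $h/a$ is not close, its reduced denominator is $\gtrsim\Delta/\Omega$. There are $\lesssim1+Q^2/\Delta$ such fractions with denominator $\asymp Q$, and each comes from $\ll A/Q$ pairs. So there are $\lesssim H(\Omega+A)$ resonant pairs, and $S_A\lesssim\Omega+A$. We may thus assume that $A\geq\Omega$. Put
\[
P=\frac Y{A^2}\gg1,\qquad R=A\sqrt{\frac\Delta Y},\qquad\delta=\frac1{RH}=\frac{\Omega^2}{A^2}\leq1 .
\]
Then $A/R=P/\delta$, and $R\geq\max\{1,H\}$ because $\Delta^3\geq Y$.

\emph{The lattice.} Consider
\[
\mathsf L=\left\{\left(\frac rR,\frac{r\alpha-r'}H\right):r,r'\in\Z\right\},
\]
which has covolume $\delta$. Its nonzero vectors with $r=0$ have length at least $\sqrt\delta$. For a primitive vector $(v_1,v_2)$ with $r\neq0$, the fact that $r'/r$ is not close means that
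\begin{equation}\label{eq:notclose}
P|v_1v_2|+\delta v_1^2>\delta^2 .
\end{equation}
Hence the length $l$ of a shortest nonzero vector satisfies $l\gg\delta/P$. Put $\nu=1+\delta/l$. We use two standard facts. A disk of radius $t$ contains $\ll1+t/l+t^2/\delta$ points of $\mathsf L$. A convex set of area $\mathcal A$ which is symmetric about $0$ contains $\ll1+\mathcal A/\delta$ primitive vectors.

\emph{Differencing.} Split $S_A$ smoothly into $\ll A/R$ sums $S(a_0)$ with $a_0\in R\Z$ and $|a-a_0|\leq R$. Such a sum is negligible unless its range contains a resonant pair. If it does, then adding multiples of a shortest vector produces $\gg1/l$ resonant pairs with $|a-a_0|\leq2R$. So only $\lesssim\min\{A/R,AHl\}\ll A/(R\nu)$ of the sums matter.

Let $\sigma=Y/a_0^2$. These slopes are $\asymp P$ and are spaced $\gg\delta$ apart. Write $a=a_0+x$ and $b=Y/a_0-\sigma x+\xi$, so that $ab-Y=a_0\xi+x\xi-\sigma x^2$. The weight in $S(a_0)$ is then a function of $(x/R,H\xi)$ with bounded support and bounded derivatives.

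Expand $|S(a_0)|^2$ as a sum over pairs $(a,b)$ and $(a+r,b-t)$. Then $r\ll R$ and $t-\sigma r\ll1/H$, and the phase is $\alpha(rb-ta-rt)$. Apply Poisson summation in $(a,b)$. Every term is $\ll R/H$, and the term with frequencies $r',t'$ is negligible unless
\[
r\alpha-r'\lesssim H,\qquad(t\alpha-t')+\sigma(r\alpha-r')\lesssim1/R .
\]
Let $\br,\bt\in\mathsf L$ correspond to $(r,r')$ and $(t,t')$, and let a bar denote reflection in the first axis. By Cauchy's inequality,
\[
|S_A|^2\lesssim\frac A{R\nu}\cdot\frac RH\,\mathcal N=\frac{\Delta\mathcal N}\nu,\qquad\mathcal N\de\#\left\{(\sigma,\br,\bt):|\br|\lesssim1,\ |\bt-\sigma\bar\br|\lesssim\delta\right\}.
\]
As $\Delta P/\delta=\Omega^2$, it remains to prove that $\mathcal N\lesssim\nu P/\delta$.

\emph{Counting.} If one of $\br,\bt$ is zero, then the other has length $\lesssim\delta$. This leaves $\lesssim\nu$ choices for each $\sigma$, which is acceptable.

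Otherwise let $\br_0,\bt_0$ be the primitive vectors in the directions of $\br,\bt$. Since $\delta\ll Pl$, we have $|\bt|\lesssim P|\br|$. Each pair $(\br,\bt)$ admits $\lesssim1/|\br|$ slopes. So each pair $(\br,\bt_0)$ accounts for $\lesssim P/|\bt_0|$ triples.

The vector $\bt_0$ is at distance $\lesssim\delta$ from the line $\R\bar\br_0$, and $\br_0$ is at distance $\lesssim\delta$ from $\R\bar\bt_0$. Hence each $\bt_0$ occurs with $\lesssim1$ vectors $\br_0$, and each $\br_0$ occurs with $\lesssim1+t$ vectors $\bt_0$ of length at most $t$. There are $\lesssim\nu/\delta$ vectors $\br$, so the triples with $|\bt_0|\geq1$ number $\lesssim\nu P/\delta$.

In the remaining pairs $(\br_0,\bt_0)$ every vector occurs $\lesssim1$ times, and every pair accounts for $\lesssim P/(|\br_0||\bt_0|)$ triples. By the inequality of the means, the pairs with both lengths at least $\sqrt\delta$ contribute
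\[
\lesssim P\sum_{\substack{\bv\text{ primitive}\\\sqrt\delta\leq|\bv|\lesssim1}}|\bv|^{-2}\lesssim\frac P\delta .
\]
Up to sign there is at most one primitive vector $\bv=(v_1,v_2)$ shorter than $\sqrt\delta$, so only $\lesssim1$ pairs are left. If $\br_0\neq\pm\bt_0$, then $|\br_0||\bt_0|\geq\delta$, which is again acceptable.

Finally, let $\br=m\bv$ and $\bt_0=\pm\bv$. The distance from $\sigma\bar\br$ to $\R\bv$ is $2\sigma|mv_1v_2|/|\bv|$. Thus $m\lesssim\min\{1/|\bv|,\delta|\bv|/(P|v_1v_2|)\}$. By~\eqref{eq:notclose} the number of these triples is
\[
\lesssim P\min\left\{\frac1{v_1^2},\frac\delta{P|v_1v_2|}\right\}\ll\frac P\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Proposition~\ref{prop:red} and the first bound in Lemma~\ref{lem:polar}, it is enough to show that $\cI_j-\cI_j^\sharp\lesssim T^{-1/8}$. Drop the index $j$, also from $p_j/q_j$. Then $Y\asymp\Lambda\asymp T$, $\alpha\asymp1$, $q\ll T^{1/4}$ and $q\alpha-p\ll T^{-1/4}$. We have to integrate $e^{-\Lambda r^2}(G-G^\sharp)(w)$, where $w=\alpha(1+\omega r)$. The range $|r|>T^{-1/2}\log T$ is negligible.

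Let $r_1=T^{-5/8}$. Pairing $r$ with $-r$ gives
\[
\int_{-r_1}^{r_1}e^{-\Lambda r^2}g_{a,n}(w)\,dr\ll\int_0^{r_1}\frac{|a\alpha-n|\,dr}{(a\alpha-n)^2+a^2r^2}\ll r_1\min\left\{\frac1{ar_1},\frac1{|a\alpha-n|}\right\}.
\]
Argue as in the proof of part (a), using~\eqref{eq:row} and Lemma~\ref{lem:count} with $\chi V=1/r_1$. We see that the range $|r|\leq r_1$ contributes $\lesssim r_1\sqrt T+T^{-1/4}\ll T^{-1/8}$.

Now let $r_1<|r|\leq T^{-1/2}\log T$. In $U(w)$ the terms with $|n-Y|>|r|^{-1}\log^2T$ are negligible, and those with $n-Y\ll T^{1/3}$ contribute $\lesssim T^{1/3}$. Partition the rest smoothly into pieces whose lengths grow dyadically up to $\sqrt T/\log T$ and then stay constant. There are $\lesssim T^{-1/2}|r|^{-1}$ pieces. On each of them the factor $e((n-Y)(w-\alpha))$ can be absorbed into the weight, and Proposition~\ref{prop:short} applies with an error $\lesssim T^{3/8}$.

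Add up the main terms and replace $\log t$ by $\log Y$ in them, at the cost of $O(T^{-1}r^{-2})$. For both signs of $r$ we obtain
\[
U(w)+\frac{\left(\log(Y/q^2)+2\gamma\right)e(-Yp/q)}{2\pi i(qw-p)}\lesssim\frac{T^{-1/8}}{|r|}.
\]
The fraction on the left is $-2G^\sharp(w)+O(T^{-1/2}|r|^{-1})$, and $U-2G\lesssim T^{-1}r^{-2}$ by Lemma~\ref{lem:corner}. Hence $G-G^\sharp\lesssim T^{-1/8}|r|^{-1}$, and integration over $r$ completes the proof.
\end{proof}

The next result links the exponent in part (b) to the divisor problem. It is an analogue of Motohashi's results~\cite{Mot86b} for $\zeta^2(s)$.

\begin{proposition}\label{prop:div}
Let $0<\beta<1/4$. If $\cR\ll T^{-\beta}$ for $T=4\pi(N+\frac12)$, then $\Delta(x)\ll x^{1/2-\beta}$.
\end{proposition}

\begin{proof}
Here $X=Z$, $\theta=p/q=2$ and $\cM=0$. We pass to this case as a limit of irrational $\theta$. Then $H_1=H_2$, so~\eqref{eq:polar} tends to $0$. In the limit both $\alpha_j$ are integers, and~\eqref{eq:row} gives $G-G^\sharp\ll\sqrt T$. We use this for $|r|\leq T^{-3/4}$.

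For $T^{-3/4}<|r|\leq T^{-1/2}\log T$, write $U$ as a Stieltjes integral and integrate by parts twice. Vorono\"i's estimate $\int_1^t(\Delta(x)-\frac14)\,dx\ll t^{3/4}$ and Lemma~\ref{lem:corner} give
\[
2(G-G^\sharp)(w)=-e(-\alpha Z)\Delta(Z)+O\left(1+|r|T^{3/4}+\frac{\log T}{Tr^2}\right).
\]
By Proposition~\ref{prop:red},
\[
\cR=-\frac{2\Delta(Z)}{\sqrt Z\log2}\,\Im\left\{2^{iT}\left(\frac\omega{\sqrt3}+\bar\omega\right)\right\}+O\left(T^{-1/4}\log T\right).
\]
Since $4\log2\notin\Z$, the imaginary part is bounded away from $0$ for at least one of any two consecutive values of $N$. The claim follows, because $\Delta(x)$ varies by $O(x^\varepsilon)$ on intervals of bounded length.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{lemma}\label{lem:Phi}
Let $\theta>1$ and $\mu=\max_u|\Phi_\theta(u)|$. Then $|\Phi_\theta(u)|\leq(1+1/\lambda)/(\sqrt\pi|u|)$, and
\[
0.975-\frac\pi4\left(1-\frac1\lambda\right)^2\leq\mu\leq\sqrt{0.952+\frac{1.71}{\theta^2-1}} .
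\]
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:f}. We have $\Im\Phi_\theta(u)=S(\lambda u)+S(u)$, where
\[
S(u)\de\Im\erf(\omega u)=\frac2{\sqrt\pi}\int_0^u\sin\left(\frac\pi4-t^2\right)dt .
\]
The function $S$ increases from $0$ up to $u_*=\sqrt\pi/2$, where its power series gives $0.4875<S(u_*)<0.4877$. It then decreases up to $\sqrt5u_*$, and from there on $|S|<0.3$ by~\eqref{eq:f}. Hence $(\Im\Phi_\theta)^2\leq0.952$. Also $|\Re\Phi_\theta(u)|\leq2(\lambda-1)|u|/\sqrt\pi$, so
\[
|\Phi_\theta|\,|\Re\Phi_\theta|\leq\frac2\pi\left(\lambda-\frac1\lambda\right)=\frac4{\pi\sqrt{\theta^2-1}} .
\]
At a point where $|\Phi_\theta|^2>0.952$ this gives $(\Re\Phi_\theta)^2\leq1.71/(\theta^2-1)$, which proves the upper bound. For the lower bound take $u=u_*/\lambda$ and note that $S(u_*)-S(u)\leq(u_*-u)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
In the three rows of Table~\ref{tab} we have $\theta\geq7.52$, $4.93$ and $2.16$, respectively. Also $\theta<13.9$, so $Z>10^8$. The values for $a_2$ are upper bounds for $\pi+4+27/\log\theta$.

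If $q=1$, then~\eqref{eq:Dir} forces $\theta\geq7.99$, $4.99$ and $2.99$. Lemma~\ref{lem:Phi} then gives $\kappa(\theta)\leq0.169$, $0.282$ and $0.571$. If $q\geq2$, it gives $\kappa(\theta)/q\leq0.1$, $0.15$ and $0.53$. This yields $a_1$. The lower bounds for $\mathcal K$ follow from the same lemma with $p/q=8$, $5$ and $3$.

In the last assertion $\theta>2$ and $Z\geq T^2/(16\pi^2X)>10^8$. It remains to note that $\kappa(\theta)<1.26$ and $\pi+4+27/\log2<47$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The function $\kappa$ is continuous, so $\kappa(\theta)/q\leq\mathcal K$ once $q$ exceeds a constant. For smaller $q$ and large $T$, condition~\eqref{eq:Dir} forces $p/q\in[\Theta(A'),\Theta(A'')]$ and $\theta=p/q+o(1)$. Hence the upper limit is at most $\mathcal K$.

Conversely, let $p/q$ attain $\mathcal K$, and let $|\Phi_{p/q}|$ be maximal at $u_0\neq0$. As $\Phi_{p/q}$ is odd, we can choose the sign of $u_0$ so that $u=u_0$ places $\theta$ inside the interval. A unit change in $N$ changes $u$ by $O(T^{-1/2})$. So for every large $T$ there is an admissible $N$ with $u=u_0+o(1)$. Now let $T\to\infty$ through values for which $(p/q)^{iT}\Phi_{p/q}(u_0)$ has argument $\pm\pi/2$.
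\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Let $\eta=|\theta_A-p/q|$. Since $\theta=\theta_A+O(1/T)$, we have $|u|=\sqrt{T/2}\,\eta/\theta_A+O(T^{-1/2})$. If $\theta_A$ is rational, we take $p/q=\theta_A$ and get $\cM\ll T^{-1/2}\log T$.

Otherwise $q\to\infty$. By Lemma~\ref{lem:Phi} there is a constant $C$ such that
\begin{equation}\label{eq:Mbound}
|\cM|\leq\frac{\kappa(\theta)\log T}q\min\left\{1,\frac C{\eta\sqrt T}\right\}\leq\frac{2\kappa(\theta)}q\log\frac C\eta .
\end{equation}
This proves the formula for the upper limit with $\leq$ in place of equality. Suppose that its right-hand side is positive, and take fractions $p/q$ along which it is attained. We may assume that they are reduced. For each of them choose $T\asymp\eta^{-2}$ so that $|\Phi_\theta(u)|$ is maximal up to $o(1)$. Then shift $T$ by $O(1)$ to align the phase as in the previous proof. As $T$ is exponentially large in $q$, condition~\eqref{eq:Dir} holds, and equality follows.

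Finally, let $\nu'>\nu$, so that $\eta\gg q^{-\nu'}$. The minimum in~\eqref{eq:Mbound} is $\ll(\eta\sqrt T)^{-1/\nu'}\ll qT^{-1/(2\nu')}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:floor}]
Let $\theta_1=\Theta(1)=8.16064\ldots$ and $\eta=|\theta_1-p/q|$. The function $(x-1)^2/(2x)$ takes the value $\pi$ at $\theta_1$, and its derivative lies in $(0,1/2)$ for $x>1$. Hence
\begin{equation}\label{eq:pi}
\eta\geq2\left|\pi-\frac{(p-q)^2}{2pq}\right| .
\end{equation}
So the irrationality exponent of $\theta_1$ is at most twice that of $\pi$. The latter is less than $7.11$ by Zeilberger and Zudilin~\cite{ZZ}. Corollary~\ref{cor:ratio} now gives the second assertion.

Let $T\geq10^{10}$. Then $|\theta-\theta_1|\leq4/T$, $Z>10^8$ and $\sqrt\theta\log\theta>5.99$, and~\eqref{eq:Dir} implies $q\eta<0.011$. The convergents of $\theta_1$ begin with $8$, $49/6$, $204/25$, $457/56$, and $\|25\theta_1\|>0.016$. Hence $q\geq56$.

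Mahler~\cite{Mah} proved that $|\pi-m/n|>n^{-42}$ for all integers $m,n\geq2$. By~\eqref{eq:pi} we get $\eta\geq2(17q^2)^{-42}$. Lemma~\ref{lem:Phi} gives $|\Phi_\theta(u)|\leq\min\{1,14/(\eta\sqrt T)\}$. As in~\eqref{eq:Mbound},
\[
|\cM|\leq\frac{2\log(14/\eta)}{5.99q}\leq\frac{2\left(\log7+42\log(17q^2)\right)}{5.99q}<2.8 .
\]
By Theorem~\ref{thm:main}(a), $|\fE(T,\lfloor T\rfloor)|\leq\pi+2.8+4+27/\log8.16<23$.
\end{proof}

\end{document}
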